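# Best-Case Complexity of Inference in Binary Graphical Models

Claude

*Autonomous unpublished manuscript*

## Abstract

The junction-tree method performs inference in time exponential in the treewidth $k$. We ask how much faster inference can be on the easiest graph of treewidth $k$, when the variables are binary. Known lower bounds use grid minors. They give $2^{k^{1/6-o(1)}}$ and cannot go beyond $2^{\sqrt k}$. We show that every graph of treewidth $k$ can simulate, with binary variables and pairwise potentials, every binary model of size $k/\mathrm{polylog}\,k$. It follows unconditionally that the best-case circuit complexity of inference equals that of counting solutions of 3-SAT, up to polylogarithmic factors in the instance size. Under the non-uniform Satisfiability Hypothesis, no sequence of graphs admits inference in time $2^{O(k^{1-\varepsilon})}$, even approximately. The exponent $1$ is optimal.

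## 1 INTRODUCTION

A graphical model specifies a joint distribution through local functions, called potentials, on the vertices and edges of a graph. The basic computational task is *inference*: finding a marginal probability or the normalizing constant. Inference is **NP**-hard in general (Cooper, 1990). For binary variables on a graph with $n$ vertices and treewidth $k$, the junction-tree method needs $2^{O(k)}n$ arithmetic operations. Worst-case hardness leaves open the possibility that some graphs of large treewidth are much easier than this.

Chandrasekaran, Srebro and Harsha (2008) therefore studied the *best case*, in which the graph is the easiest one of treewidth $k$ but the potentials are arbitrary. They proved a super-polynomial lower bound from two assumptions: that $\mathbf{NP}\not\subseteq\mathbf{P/poly}$, and that treewidth $O(g^r)$ forces a $g\times g$ grid minor for some constant $r$. With the exponential-time hypothesis (ETH), their bound becomes $2^{\Omega(k^{1/2r})}$.

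Chekuri and Chuzhoy (2016) proved the assumption on grids. Up to logarithmic factors, the exponent has since been lowered to $r=9$ (Chuzhoy and Tan, 2021) and, in a recent preprint, to $r=6$ (Hajiaghayi, 2026). Grid minors also underlie related hardness results for probabilistic databases, optimization and weighted counting (Amarilli et al., 2016; Faenza et al., 2018; Amarilli and Monet, 2022). A $g\times g$ grid can hold a formula with about $g$ clauses, so this method now yields $2^{k^{1/6-o(1)}}$. To our knowledge, that is the best previous bound for binary variables on arbitrary graphs. The method cannot reach the junction-tree bound. Inference on the grid takes time $2^{O(g)}$, and some graphs of treewidth $k$ have no grid minor of side more than $O(\sqrt{k/\log k})$ (Robertson et al., 1994).

More is known for variables with many states. Marx (2010) obtained an exponent of order $k/\log k$ for unbounded cardinality, and Kwisthout et al. (2010) adapted his result to Bayesian networks. Routing with constant congestion (Chekuri and Ene, 2013) gives a nearly linear exponent for a sufficiently large constant cardinality. In these arguments several paths share a vertex, whose variable stores one bit for each path. A binary variable cannot do this.

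The choice of hardness assumption also needs care. Preprints of October 2026 give $2^{o(n)}$-time algorithms for 3-SAT, which refute the ETH (OpenAI, 2026; see MIT Hardness Group, 2026). Their running time is $2^{n^{1-o(1)}}$, which is consistent with the older Satisfiability Hypothesis of Stearns and Hunt (1990). We do not use these algorithms. We prove an unconditional reduction and then state its consequences under the older hypothesis.

**Main result** Let $\beta(k)$ be the circuit complexity of exact inference with binary variables on the easiest graph of treewidth $k$. Let $T_\#(m)$ be the circuit complexity of counting the solutions of a 3-SAT formula of size $m$. There is a constant $c$ such that, for all large $k$,

$$T_\#\big(\lfloor k/\log^c k\rfloor\big)-k^c\ \le\ \beta(k)\ \le\ k^c\,T_\#\big(\lceil k\log^c k\rceil\big).$$

Thus some sequence of graphs admits circuits of size $2^{O(k^{1-\varepsilon})}$ for some $\varepsilon>0$ *if and only if* the non-uniform counting version of the Satisfiability Hypothesis fails. We prove similar lower bounds for approximate inference. We also prove them for exact inference with potentials of bounded dynamic range, a case raised by Chandrasekaran et al.

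**Proof overview** Inside a grid, two binary signals can cross by means of parity constraints. We use this to make many small parts of the graph act as switches. First we partition the graph into well-connected clusters with polylogarithmic boundary, chosen so that small unions of clusters expand. A cluster with large boundary contains a grid. We split such a cluster into a few connected *ports* and show that it can simulate a clique on them. Adding these cliques gives a graph whose small sets expand up to a scale well above its maximum degree. We prove that such a graph contains a nearly linear-size expander as an ordinary minor. To do so, we cover it with small clique minors, color their branch sets at random, and route one matching in each color.

Several ingredients are borrowed. Contracting well-connected clusters follows Andrews (2010) and Chuzhoy (2012). Splitting a graph at random and routing one matching in each piece is due to Rao and Zhou (2010), who treated edge-disjoint paths. The parity crossover is classical (McColl, 1981). The new steps are the use of clusters as binary switches and the resulting vertex-disjoint splitting.

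**Organization** Section 2 collects background and Section 3 states the problem. Section 4 defines simulation and relates it to inference. Section 5 proves that graphs of large treewidth simulate all small graphs. Section 6 derives the main results, and Section 7 lists open questions.

## 2 BACKGROUND

### 2.1 GRAPHICAL MODELS AND INFERENCE

Potentials $\psi$ on a graph $G=(V,E)$ are non-negative tables $\psi_v(x_v)$ and $\psi_{uv}(x_u,x_v)$ on binary variables. The *partition function* is

$$Z(\psi)=\sum_{x\in\{0,1\}^V}\ \prod_{v\in V}\psi_v(x_v)\prod_{uv\in E}\psi_{uv}(x_u,x_v).$$

Exact inference means computing $Z(\psi)$. We *pin* a variable by multiplying its table by the indicator of one value. The *size* of $G$ is $|G|=|V|+|E|$. Logarithms are to base two.

### 2.2 NON-UNIFORM ALGORITHMS

We measure complexity by the number of gates in a Boolean circuit of fan-in two. An algorithm running in time $t$, even with advice depending on the graph, gives circuits of size $t^{O(1)}$. Our exponential lower bounds therefore also apply to running time.

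We use universal circuits (Valiant, 1976). For each $m$ there is a circuit $U_m$ with $O(m\log m)$ NAND gates, $m$ data inputs and some control inputs, with the following property. For every 3-CNF formula $\varphi$ with $m$ variables and $m$ clauses, some setting of the control inputs, computable in polynomial time, makes $U_m$ compute $\varphi$.

### 2.3 TREEWIDTH AND CUTS

For a vertex set $S$, we write $\bar S$ for its complement, $\partial S$ for the set of edges leaving it, and $\mathrm{vol}(S)$ for the sum of its degrees. The number of edges between $A$ and $B$ is $e(A,B)$. Parallel edges are counted with multiplicity.

Let $\sigma$ be a non-negative weight function on the vertices. A set $S$ is *light* if $\sigma(S)\le\sigma(V)/2$. The function $\sigma$ is *$\alpha$-linked* if

$$|\partial S|\ge\alpha\min\{\sigma(S),\sigma(\bar S)\}\qquad\text{for all }S.$$

We need two standard facts about treewidth (Reed, 1997). If a graph has treewidth $w-1$, then for any $\sigma$ one can delete at most $w$ vertices so that all remaining components are light. Conversely, a graph of treewidth $w$ has a set of $\Omega(w)$ vertices whose indicator function is $1$-linked.

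**Lemma 2.1.** *Consider a connected graph with maximum degree at most $\Delta$, vertex weights at most $q$, and total weight at least $q$. Its vertices can be partitioned into connected sets with weights in $[q,(\Delta+2)q]$.*

*Proof.* Root a spanning tree and repeatedly detach a minimal rooted subtree of weight at least $q$. Each has weight at most $(\Delta+1)q$. Add the final remainder, of weight less than $q$, to an adjacent piece. □

We also use the following results.

**Theorem 2.2.** *(Karger and Stein, 1996) If an $n$-vertex multigraph has minimum cut $\lambda>0$, then for each integer $j\ge1$ it has at most $n^{2j}$ cuts of size at most $j\lambda$.*

**Theorem 2.3.** *(Chen et al., 2007) Consider a directed graph with $p$ sinks and non-negative vertex demands. The load of a vertex is its demand plus its inflow. If some flow routes all demands to the sinks with loads at most $b$, then there is such a flow with loads at most $(1+\ln p)b$ in which each vertex sends its entire outflow along one edge.*

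**Theorem 2.4.** *(Khandekar et al., 2009) There is a constant $c$ with the following property. Let $p$ be even and $R\ge c\log^2p$. For each $a\in\{1,\dots,R\}$ and each bisection of a $p$-element set, fix a perfect matching across the bisection. Then one can choose a bisection for each $a$ so that the union of the $R$ corresponding matchings satisfies $|\partial S|\ge|S|/c$ whenever $|S|\le p/2$.*

### 2.4 GRAPH MINORS

A graph $H$ is a *minor* of $G$ if its vertices can be represented by disjoint connected *branch sets* in $G$, with adjacent vertices represented by adjacent sets. If $H$ has maximum degree at most three, then $G$ also contains a subdivision of $H$.

**Theorem 2.5.** *(Chekuri and Chuzhoy, 2015) Every graph of treewidth $k$ has a minor with maximum degree three, $O(k^4)$ vertices, and treewidth at least $k/\log^{O(1)}k$.*

**Theorem 2.6.** *(Chuzhoy and Tan, 2021) For large $N$, every graph of treewidth at least $N^{10}$ has an $N\times N$ grid minor.*

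This is a weakened form of their theorem. Any polynomial bound would suffice here.

**Theorem 2.7.** *(Chuzhoy and Nimavat, 2019) There is a constant $c$ with the following property. Suppose a simple $p$-vertex graph has maximum degree at most $d$ and satisfies $|\partial S|\ge\alpha|S|$ whenever $|S|\le p/2$, where $0<\alpha<1$. Then every graph of size at most $(\alpha/d)^c\,p/(c\log p)$ is a minor of it.*

Potentials on a minor *lift* to the whole graph without changing $Z$ (Chandrasekaran et al., 2008, Lemma 2.3). One enforces equality within each branch set, pins the unused vertices, and copies each table to one representing vertex or edge. All other tables have entries in $\{0,1\}$.

## 3 PROBLEM STATEMENT

For a graph $G$ of treewidth $k$, let $T(G)$ be the size of the smallest circuit that computes $Z(\psi)$ for all potentials on $G$ with $k^6$-bit integer entries. The best-case complexity of inference is

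$$\beta(k)=\min_{G:\ \mathrm{tw}(G)=k}T(G).$$

The circuit may depend on $G$ in any way, and $G$ may have any number of vertices. Lower bounds on $\beta(k)$ extend to larger cardinalities by giving the extra states weight zero.

**Main Question**: Is $\beta(k)\le 2^{O(k^{1-\varepsilon})}$ for some $\varepsilon>0$?

Consider 3-CNF formulas with $m$ variables and $m$ clauses. Let $T_{\rm SAT}(m)$ be the circuit complexity of deciding their satisfiability, and let $T_\#(m)$ be that of computing the number $\#\varphi$ of solutions. We use the non-uniform versions of the Satisfiability Hypothesis and of its weaker counting analogue (Stearns and Hunt, 1990; MIT Hardness Group, 2026).

**SH**: There is no $\varepsilon>0$ with $T_{\rm SAT}(m)\le 2^{O(m^{1-\varepsilon})}$.

**#SH**: There is no $\varepsilon>0$ with $T_\#(m)\le 2^{O(m^{1-\varepsilon})}$.

## 4 SIMULATION AND INFERENCE

A *parity constraint* in a graph $J$ is a four-clique $(u,v,w,z)$ together with the equation

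$$x_u+x_v+x_w=2x_z.$$

For binary variables, this says exactly that $x_w=x_u\oplus x_v$ and $x_z=x_u\vee x_v$.

We say that $J$ *encodes* $H$ if $V(H)\subseteq V(J)$ and there is a list of parity constraints in $J$, with each vertex in at most three of them, such that:

1. Every assignment to $V(H)$ extends to exactly one solution of the constraints.
2. For every edge $uv$ of $H$, there is an edge $u'v'$ of $J$ with $x_{u'}=x_u$ and $x_{v'}=x_v$ in all solutions.

We say that $G$ *simulates* $H$ *through* $J$ if $J$ is a minor of $G$, and $J$ encodes a graph that has $H$ as a minor.

**Lemma 4.1.** *Suppose $G$ simulates $H$ through a graph $J$ with at most $n$ vertices. Fix integers $B,h\ge1$. Potentials $\psi$ on $H$ with entries at most $B$ can be mapped to potentials $\psi'$ on $G$ with*

$$Z(\psi)\le Z(\psi')\le Z(\psi)+2^{-h}.$$

*Each entry of $\psi'$ is zero, a fixed power of two, or a fixed power of two times a fixed entry of $\psi$. The exponents have absolute value $O(n+h+|H|\log B)$. All but $|J|$ of the tables have entries in $\{0,1\}$.*

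*Proof.* Lift $\psi$ to the graph encoded by $J$, and copy its tables to the representing vertices and edges of $J$. Distinct edges have distinct representatives by conditions 1 and 2. Let

$$\Pi(x)=\sum(x_u+x_v+x_w-2x_z)^2,$$

where the sum is over the constraints. This is a sum of vertex and edge terms of $J$ with bounded integer coefficients. We may therefore multiply the weight of each assignment by $\theta^{\Pi(x)}$, where $\theta=2^{-n-h-\lceil|H|\log B\rceil}$. The solutions contribute exactly $Z(\psi)$. Each of the at most $2^n$ other assignments contributes at most $\theta B^{|H|}$. Finally, lift the potentials from $J$ to $G$. □

A grid has no large clique minor, but it has minors that encode large cliques.

**Lemma 4.2.** *There is a constant $c_0$ with the following property. Mark $r\ge2$ vertices in the first column of an $\ell\times\ell$ grid, where $\ell\ge c_0r^2$. The grid has a minor that encodes $K_r$, in which the branch set of each vertex of $K_r$ contains exactly one marked vertex.*

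*Proof.* Take three triangles $abc$, $acb'$ and $bca'$. Put a new vertex inside each, joined to its three corners, and impose the resulting parity constraints. The values at $a,b$ determine all the others, with $x_c=x_a\oplus x_b$, $x_{a'}=x_a$ and $x_{b'}=x_b$.

This gadget is planar, with $a,b,a',b'$ in this cyclic order on its outer face. Hence it is a minor of a square grid of some constant side $d+1$, with these four vertices at the top left, bottom left, bottom right and top right corners respectively.

Within the first $r$ columns, join the marked vertices by disjoint paths to the vertices of column $r$ in rows $d,2d,\dots,rd$. This is possible by Menger's theorem, since fewer than $r$ vertices miss some column, some marked row and some target row. Continue these paths to the right as wires.

Insert $\binom r2$ gadgets in disjoint ranges of columns, each exchanging two neighboring wires, so as to reverse the order of the wires. Contract each stretch of wire together with the branch sets that it joins. The initial stretches are the vertices of $K_r$, and their values determine a unique solution. Every pair of wires meets in some gadget, whose edge $ab$ represents that pair. □

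## 5 SIMULATION IN GRAPHS OF LARGE TREEWIDTH

### 5.1 CLUSTERS

For a vertex set $C$ and $v\in C$, let $\sigma_C(v)$ be the number of edges of $\partial C$ at $v$.

**Lemma 5.1.** *Let $F$ be connected with maximum degree at most three. Let $\sigma$ be a non-zero weight function for which single vertices are light, and let $D\ge3$. Then $V(F)$ can be partitioned into light connected sets $C$, called clusters, with $1\le|\partial C|\le D$, such that:*

*(a) The function $\sigma_C$ is $1/(10\log D)$-linked in $F[C]$.*

*(b) Every light union $S$ of clusters with $|\partial S|\le D$ satisfies $\sum_{C\subseteq S}|\partial C|\le2|\partial S|$.*

*Proof.* Among all partitions into light sets with $|\partial C|\le D$, choose one minimizing $\sum_C\Phi(|\partial C|)$, where $\Phi(x)=x\log(Dx)$. The partition into single vertices is admissible. Every part has non-empty boundary because $F$ is connected.

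Suppose (a) fails for a split $C=A\cup B$. Write $a=\sigma_C(A)\le b=\sigma_C(B)$ and $e=e(A,B)<a/(10\log D)$. The sets $A$ and $B$ are light, and their boundary sizes $a+e$ and $b+e$ are at most $D$. Since $a+e\le\frac34(a+b)$,

$$\Phi(a+e)+\Phi(b+e)-\Phi(a+b)\le4e\log D-a\log\tfrac43<0.$$

This contradicts minimality. Property (a) also implies that $C$ is connected, since each component of $F[C]$ has an edge of $\partial C$.

For (b), merging the clusters in $S$ is admissible. Hence

$$\sum_{C\subseteq S}|\partial C|\log D\le\sum_{C\subseteq S}\Phi(|\partial C|)\le\Phi(|\partial S|)\le2|\partial S|\log D.\qquad\square$$

### 5.2 CLUSTERS AS SWITCHES

The next lemma is related to the rooted grid theorem of Marx et al. (2017). Here the terminals need not have disjoint paths to the grid, and we allow terminals in the same port to merge.

**Lemma 5.2.** *Let $\rho$ be a sufficiently large integer. Let $F$ be connected with maximum degree at most three, and let $\sigma\le3$ be a $1/\rho$-linked weight function. Suppose we are given between $2$ and $\rho$ disjoint connected sets, called ports, each of weight at least $\rho^{75}$. In each port, designate between one and three vertices as terminals.*

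*Then $F$ has a minor that encodes a complete graph. The branch sets of the vertices of this complete graph cover the terminals, and each of them contains terminals from exactly one port.*

*Proof.* Put $r=3\rho$, $\ell=\rho^3$, $M=\rho^4$ and $N=M\ell$. There are at most $r$ terminals.

**Finding a grid.** Apply Lemma 5.1 with $D=\rho^3$. Each cluster is light, so its weight is at most $\rho D=\rho^4$. Contract the clusters, and let the resulting graph have treewidth $w-1$. Deleting some $w$ or fewer clusters leaves only light components. Their boundaries have total size at most $w\rho^3$, so their total weight is at most $w\rho^4$. Thus $\sigma(V)\le2w\rho^4$, and $w\ge\rho^{71}/2$.

By Theorem 2.6, $F$ has an $N\times N$ grid minor whose branch sets are unions of clusters. We identify parts of this grid with the unions of their branch sets. Call the first $\ell$ columns the *band*. Divide the next $\ell$ columns into $M$ square *tiles* of side $\ell$, and choose a vertex $u_j$ in the $j$th tile.

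**Every port is joined to $\{u_1,\dots,u_M\}$ by $2r+1$ disjoint paths.** Otherwise, by Menger's theorem, a set $Y$ of at most $2r$ vertices meets all paths from some port $P$ to this set. The rows and columns that miss $Y$ lie in one component $U$ of $F-Y$. Some tile misses $Y$. It meets a row that misses $Y$, so it lies in $U$. Hence $U\cap P=\emptyset$. Since $|\partial U|\le6r=18\rho$ and $\sigma(P)>18\rho^2$, linkedness gives $\sigma(U)\le18\rho^2$.

At most $18\rho$ clusters are split by $U$, because each contains an edge of $\partial U$. Move each split cluster entirely to the side holding more of its boundary edges. This turns $U$ into a union $S$ of clusters. By Lemma 5.1(a), the number of boundary edges at the moved vertices of a cluster is at most $\rho$ times the number of edges of $\partial U$ inside it. Therefore

$$|\partial S|\le18\rho^2\le D,\qquad \sigma(S)\le18\rho^2+18\rho^5.$$

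So $S$ is light, and by Lemma 5.1(b) it contains at most $2\rho^3$ clusters. But $S$ contains a whole row of the grid, which has at least $N$ clusters. This is a contradiction.

**Choosing a tile.** Fix these $2r+1$ paths for each port. For each terminal $s$ and each path $L$ belonging to its port $P$, form a walk that goes within $P$ from $s$ to the start of $L$ and then follows $L$. Stop the walk early if it has met $r+1$ distinct tiles. Together these walks meet at most $r(2r+1)(r+1)<M$ tiles. Choose a tile $X$ that none of them meets. In particular, $X$ contains no terminal.

For each row of $X$, choose an edge joining the first branch set of that row of $X$ to the branch set on its left. Call its end in the band an *outlet*. Let $Y$ be a smallest vertex set meeting all paths from terminals to outlets in $F-X$. Then $|Y|\le r$.

Any other tile that misses $Y$ is joined to an outlet in $F-X-Y$. Indeed, since $\ell>r$, the set $Y$ misses a band row leading to that tile, a band row leading to $X$, and a band column.

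We claim that, for each terminal $s$ in a port $P$, the component of $s$ in $F[P\setminus X]$ meets $Y$. Suppose not. The set $Y$ meets at most $r$ of the paths belonging to $P$, and at most $r$ tiles. These paths end in distinct tiles, so some path $L$ misses $Y$ and ends in a tile that misses $Y$. The stopped walk for $s$ and $L$ avoids both $X$ and $Y$. It either reaches the end of $L$ or meets $r+1$ tiles. In both cases it meets a tile that misses $Y$. Thus $s$ is joined to an outlet in $F-X-Y$, a contradiction.

**Attaching the terminals.** By the claim, we can choose for each terminal $s$ in a port $P$ a path $\pi_s\subseteq P\setminus X$ from $s$ to a vertex $y(s)\in Y$, containing no other vertex of $Y$. Take these paths from a forest with one root in $Y$ per tree. Then paths with different ends $y(s)$ are disjoint.

By Menger's theorem, $F-X$ has $|Y|$ disjoint paths from terminals to outlets, each containing exactly one vertex $y\in Y$. Let $L_y$ be the portion from $y$ to the outlet. A path $\pi_s$ can meet $L_y$ only in $Y$, since otherwise $s$ would reach an outlet while avoiding $Y$.

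Consequently the sets $L_y\cup\bigcup_{s:y(s)=y}\pi_s$, for those $y$ that equal some $y(s)$, are connected and disjoint. Each contains terminals only from the port containing $y$. They attach to distinct rows of $X$ through their outlets. Merge each with the first branch set of its row of $X$, and apply Lemma 4.2 to $X$. □

### 5.3 MINORS IN LOCALLY EXPANDING GRAPHS

We first record a consequence of Theorem 2.3.

**Lemma 5.3.** *In a multigraph with at most $n$ vertices, let $\mu$ be a positive weight function with $\deg(v)\le\mu(v)\le b$. Let $A_1,\dots,A_p$, with $p\ge1$, be disjoint connected sets of weight at most $b$. Suppose every set $S$ disjoint from them satisfies $|\partial S|\ge\mu(S)/\eta$. Then the $A_i$ extend to a partition of all vertices into $p$ connected sets of weight at most $(\eta+1)(1+\ln n)b$.*

*Proof.* By the max-flow min-cut theorem, all outside vertices $v$ can simultaneously send $\mu(v)$ units to the $A_i$, with at most $\eta$ units on each edge. Contract each $A_i$ to a sink of demand $\mu(A_i)$. All loads are at most $(\eta+1)b$. Apply Theorem 2.3, and assign each vertex to the sink that receives its flow. □

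**Proposition 5.4.** *There is a constant $c$ such that the following holds for large $n$. Put $\varepsilon_0=1/224$ and $\kappa=\log^{83}n$. Let $W$ be a multigraph with at most $n$ vertices and all degrees in $[1,\Delta]$. Suppose that*

$$|\partial S|\ge\varepsilon_0\min\{\mathrm{vol}(S),\mathrm{vol}(\bar S),\kappa\Delta\}\quad\text{for all }S.\tag{1}$$

*Let $\tau$ be an $\varepsilon_0$-linked weight function with $\tau(v)\le\deg(v)$. Then every graph of size at most $\tau(V)/(\Delta\log n)^c$ is a minor of $W$.*

*Proof.* We may assume $\tau(V)\ge(\Delta\log n)^c$. For large $c$, this ensures that the contracted graphs below have as many vertices as we need. Weights are added under contraction, which preserves linkedness.

**Step 1: Equalizing volumes.** By (1), $W$ is connected. Take a maximal family of disjoint connected sets with volumes in $[\Delta,2\Delta]$. Every connected set outside the family has volume less than $\Delta$. Applying (1) to components shows that every set $S$ outside the family has $|\partial S|\ge\varepsilon_0\mathrm{vol}(S)$.

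Apply Lemma 5.3 with $\mu=\deg$, and contract the resulting parts to obtain $W_1$. Each part has volume between $\Delta$ and $\Delta_1=O(\Delta\log n)$. So in $W_1$ all degrees and $\tau$-weights are at most $\Delta_1$, and

$$|\partial S|\ge\varepsilon_0\Delta\min\{|S|,|\bar S|,\kappa\}.\tag{2}$$

We may assume that $W_1$ has at least $2\kappa$ vertices.

**Step 2: Finding small clique minors.** Let $t=\lceil\log^{18}n\rceil$, and let $L=O(\log^5n)$ be chosen below. A *small clique* is a family of $t$ disjoint, connected, pairwise adjacent sets in $W_1$, each with at most $t(L+1)$ vertices, whose union has at least $\binom t2$ vertices. We show that every set $S$ with $|\partial S|<\varepsilon_0\Delta|S|/2$ contains a small clique.

Put $\gamma(x)=\varepsilon_0\Delta\big(1-\frac{\log x}{2\log n}\big)$. Choose a minimal non-empty $X\subseteq S$ with $|\partial X|<\gamma(|X|)|X|$. By (2), $|X|\ge\kappa$. For any split $X=A\cup B$ with $1\le|A|\le|B|$, minimality gives

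$$2e(A,B)=|\partial A|+|\partial B|-|\partial X|\ge|A|\big(\gamma(|A|)-\gamma(|X|)\big)\ge\frac{\varepsilon_0\Delta|A|}{2\log n}.$$

Consider the random walk on $X$ that takes each incident edge inside $X$ with probability $1/(2\Delta_1)$ and otherwise stays put. It is symmetric and lazy, with conductance $\Omega(\log^{-2}n)$. By the conductance bound on mixing (Sinclair and Jerrum, 1989), after $L=O(\log^5n)$ steps every transition probability is at least $1/(2|X|)$.

We build the minor from random walks, in the spirit of Kleinberg and Rubinfeld (1996). Choose independent uniform vertices of $X$: a center $c_i$ for each $i\le t$, and a meeting point $m_{ij}=m_{ji}$ for each pair. Given these, for each ordered pair $i\ne j$ independently choose an $L$-step walk $\omega_{ij}$ from $c_i$, conditioned to end at $m_{ij}$.

The law of $\omega_{ij}$ is at most twice that of a stationary walk. Hence each of its positions equals any given vertex with probability at most $2/|X|$. If $i\ne i'$ and $\{i,j\}\ne\{i',j'\}$, then $\omega_{ij}$ and $\omega_{i'j'}$ are independent, and they meet with probability at most $2(L+1)^2/|X|$. Since $t^4(L+1)^2<\kappa$, there is an outcome in which no such pair meets.

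For $i<j$, keep all of $\omega_{ij}$, and stop $\omega_{ji}$ just before it first meets $\omega_{ij}$. The stopped walk still contains $c_j$, because $c_j$ lies on other walks that avoid $\omega_{ij}$. For each $i$, take the union of the retained walks from $c_i$. These $t$ sets are disjoint, connected and pairwise adjacent. They contain the $\binom t2$ meeting points, which are distinct. So they form a small clique.

Now take a maximal family of disjoint small cliques. It is non-empty because $\partial V=\emptyset$. Every set $S$ outside the family has $|\partial S|\ge\varepsilon_0\Delta|S|/2$. Apply Lemma 5.3 to all the branch sets, with $\mu\equiv\Delta_1$, $\eta=O(\log n)$ and $b=t(L+1)\Delta_1$. This partitions $W_1$ into connected *cells*, each with volume and $\tau$-weight at most

$$b'=O(t\Delta\log^8n).$$

The cells are grouped into *blocks* of $t$ pairwise adjacent cells. Each block has at least $\binom t2$ vertices.

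**Step 3: Splitting into layers.** Let $Q$ be obtained by contracting the blocks. By (2), its minimum cut is $\lambda\ge\varepsilon_0\Delta\binom t2$. Take $R=O(\log^2n)$ large enough for Theorem 2.4 with any $p\le n$, and put $\chi=R+1$.

Color the cells independently and uniformly with colors $0,\dots,R$. Let the *layer* $Q_a$ be the spanning subgraph of $Q$ consisting of the edges whose two end cells both have color $a$.

Fix a cut of $Q$ of size $x$. Its expected size in $Q_a$ is $x/\chi^2$. Recoloring a cell changes that size by at most the number of cut edges at the cell. These numbers are at most $b'$ and sum to $2x$. By McDiarmid's bounded-differences inequality, the cut has size less than $x/(2\chi^2)$ in $Q_a$ with probability at most

$$\exp\big(-x/(4\chi^4b')\big).$$

We have $\lambda/b'=\Omega(\log^{10}n)$, which exceeds $24\chi^4\ln n$ for large $n$. So for $x\in[j\lambda,(j+1)\lambda)$ this probability is at most $n^{-6j}$. By Theorem 2.2 there are at most $n^{4j}$ such cuts.

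A union bound gives a coloring in which every layer retains at least a $1/(2\chi^2)$ fraction of every cut. In particular, every layer is connected and every block contains every color. Moreover, $\tau$ is $\varepsilon_1$-linked in every layer, where $\varepsilon_1=\varepsilon_0/(2\chi^2)$.

Within a block, the cells of one color form a connected set, and the sets for different colors are adjacent. Thus $W$ has a minor consisting of *disjoint* copies of $Q_0,\dots,Q_R$, in which all copies of the same block are pairwise adjacent.

**Step 4: Building an expander.** The degree and $\tau$-weight of each block are at most $\Delta_2=tb'$. Put $q=2\Delta_2/\varepsilon_1$. By Lemma 2.1, $Q_0$ contains an even number $p\ge\tau(V)/(\Delta\log n)^{O(1)}$ of disjoint connected sets of weight at least $q$. Call these sets *hubs*.

Fix $a\ge1$ and a bisection of the hubs. Add to $Q_a$ one vertex for each hub, adjacent to the blocks in that hub. We claim that $p/2$ disjoint paths join the two sides of the bisection.

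Otherwise, a set $Y$ of fewer than $p/2$ vertices separates the two sides. Suppose $Y$ contains $z$ blocks. Each side then has at least $z+1$ hub vertices outside $Y$. The blocks of these hubs that lie outside $Y$ have weight at least

$$(z+1)q-z\Delta_2\ge(z+1)q/2$$

on each side. Let $S$ be the set of blocks reachable in $Q_a-Y$ from those on the first side. It contains none of those on the second side, and all edges of $Q_a$ leaving it end in $Y$. Hence, in $Q_a$,

$$z\Delta_2\ge|\partial S|\ge\varepsilon_1(z+1)q/2=(z+1)\Delta_2,$$

a contradiction. The paths use every hub vertex as an end, so they realize a perfect matching across the bisection.

By Theorem 2.4, we can choose one such matching in each layer $1,\dots,R$ so that their union is an expander. The hubs lie in layer $0$ and the layers are disjoint, so this expander is a minor of $W$. After removing parallel edges, it has maximum degree at most $R$ and expansion $\Omega(1/R)$. Theorem 2.7 completes the proof. □

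### 5.4 THE SIMULATION THEOREM

**Theorem 5.5.** *There is a constant $c$ such that, for large $k$, every graph $G$ of treewidth $k$ simulates every graph $H$ of size at most $k/\log^ck$, through a graph with at most $k^5$ vertices.*

*Proof.* By Theorem 2.5 and Section 2.3, $G$ has a connected minor $G_0$ with maximum degree at most three and at most $n=k^5$ vertices, carrying a $1$-linked indicator function $\sigma$ of total weight at least $k/\log^{O(1)}k$. Put

$$\rho=\lceil7\log^{83}n\rceil,\qquad\Lambda=\rho^{75},\qquad D=\rho^{76},$$

and partition $G_0$ into clusters by Lemma 5.1.

**Adding cliques.** A cluster $C$ with $|\partial C|<\Lambda$ forms a single *port*. Partition every other cluster, using Lemma 2.1, into connected ports with $\sigma_C$-weights in $[\Lambda,5\Lambda]$. Each cluster has at most $\rho$ ports.

Define a multigraph $W$ on the ports. Keep all edges of $G_0$ between different clusters, and call them *external*. In a cluster with $g\ge2$ ports, join every two ports by $\lceil\Lambda/g\rceil$ parallel edges. The degrees of $W$ lie between $1$ and $\Delta=7\Lambda$. The ports of $C$ have total volume at most $7|\partial C|$.

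Since $C$ is light, $\sigma(C)\le|\partial C|$. Distribute this weight among the ports of $C$ in proportion to their numbers of external edges. This defines $\tau\le\deg$ with the same total weight as $\sigma$.

**Checking expansion.** Let $S$ be a set of ports. Move each cluster to the side holding the majority of its ports, obtaining a union $S'$ of clusters. A cluster with $g$ ports, of which $j\le g/2$ are moved, contributes at least $j(g-j)\Lambda/g\ge j\Lambda/2$ edges to $\partial S$. The moved ports have volume at most $7j\Lambda$. Thus

$$\mathrm{vol}(S\,\triangle\,S')\le14|\partial S|,\qquad|\partial S'|\le15|\partial S|.$$

The cut $\partial S'$ is the same in $W$ and in $G_0$. Apply Lemma 5.1(b) to a light side of it. Either $|\partial S'|>D\ge\kappa\Delta$, or one side has volume at most $14|\partial S'|$ in $W$. In the second case,

$$\min\{\mathrm{vol}(S),\mathrm{vol}(\bar S)\}\le14\cdot15|\partial S|+14|\partial S|=224|\partial S|.$$

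So (1) holds in both cases. Similarly, $\min\{\tau(S),\tau(\bar S)\}\le|\partial S'|+14|\partial S|\le29|\partial S|$, so $\tau$ is $\varepsilon_0$-linked.

By Proposition 5.4, $W$ contains every graph of size $k/\log^{O(1)}k$ as a minor, for a suitable fixed exponent. The graph $H$ is a minor of a graph of maximum degree three and size $O(|H|)$. Hence, for large $c$, $W$ has a subgraph $W_0$ of maximum degree three that contains $H$ as a minor.

**Removing the added cliques.** Consider a cluster $C$ with at least two ports. In each port, take as terminals the ends of the external edges of $W_0$. There are at most three, and if there are none we choose one terminal arbitrarily. By Lemma 5.1(a), $\sigma_C$ is $1/\rho$-linked in $G_0[C]$. Lemma 5.2 therefore gives a minor of $G_0[C]$ that encodes a complete graph.

Let $J$ consist of these minors, one vertex for each single-port cluster, and the external edges of $W_0$. It is a minor of $G_0$. It encodes the graph $H'$ formed by the complete graphs, the single-port clusters and those external edges. Contracting together the vertices of each complete graph that belong to the same port turns $H'$ into a graph containing $W_0$. Thus $H$ is a minor of $H'$. □

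## 6 MAIN RESULTS

Theorem 5.5 lets us place a formula of nearly linear size on any graph.

**Lemma 6.1.** *There is a constant $c$ with the following property for large $k$. Let $G$ have treewidth $k$, and let $m\le k/\log^ck$. There are an integer $e\le k^{O(1)}$ and a map from 3-CNF formulas $\varphi$ with $m$ variables and $m$ clauses to potentials $\psi^\varphi$ on $G$, such that*

$$\#\varphi\le2^{-e}Z(\psi^\varphi)\le\#\varphi+2^{-3k}.$$

*The entries of $\psi^\varphi$ are $O(k^5)$-bit integers. Only $k^{O(1)}$ of their bits depend on $\varphi$, and these are computed by a circuit of size $k^{O(1)}$.*

*Proof.* Let $H$ have a vertex for each input and gate of $U_m$, and join the two inputs and the output of each gate pairwise. Then $|H|=O(m\log m)$, so Theorem 5.5 applies when $c$ is large.

For a NAND gate with inputs $x,y$ and output $z$, write $\bar z=1-z$. The expression

$$xy-2\bar z(x+y)+3\bar z$$

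is zero when the gate is correct, and is a positive integer otherwise. Let $E$ be the sum of these expressions. Choose potentials on $H$ whose product is $2^{-(4k+1)E}$. Pin the output to $1$ and the control inputs to the setting for $\varphi$. Assignments with $E=0$ contribute exactly $\#\varphi$, and all others together contribute at most $2^{-3k-1}$.

The non-zero entries are powers of two with exponents of absolute value $O(k^2)$. Apply Lemma 4.1 with $n=k^5$ and $h=3k+1$. Multiply each of the $k^{O(1)}$ tables that may have fractional entries by a fixed power of two to make it integral. This multiplies $Z$ by a fixed number $2^e$. Only the pins depend on $\varphi$. □

### 6.1 EXACT INFERENCE

**Theorem 6.2.** *There is a constant $c$ such that, for all large $k$,*

$$T_\#\big(\lfloor k/\log^ck\rfloor\big)-k^c\le\beta(k)\le k^c\,T_\#\big(\lceil k\log^ck\rceil\big).$$

*Proof.* For the lower bound, take any graph $G$ of treewidth $k$ and an inference circuit for it. Supply $\psi^\varphi$ from Lemma 6.1 as its input, and discard the $e$ lowest bits of its output. The result is $\#\varphi$.

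For the upper bound, take a cubic expander with $O(k)$ vertices and treewidth at least $k$. Delete edges until its treewidth is exactly $k$. On this graph $Z(\psi)\le2^{O(k^7)}$. By the Chinese remainder theorem, it suffices to compute $Z(\psi)$ modulo $k^{O(1)}$ primes $p\le k^{O(1)}$.

Fix $p$, and let $w(x)\in\{0,\dots,p-1\}$ be the weight of the assignment $x$ modulo $p$. The number of pairs $(x,y)$ with $y$ an integer and $0\le y<w(x)$ is congruent to $Z(\psi)$ modulo $p$. These pairs are recognized by a circuit with $k\log^{O(1)}k$ gates, whose constants are the residues of the entries of $\psi$.

Introducing one variable per gate gives a 3-CNF formula of size $k\log^{O(1)}k$ with the same number of solutions. Pad it with repeated clauses and unused variables, which multiplies the count by a known power of two. So one call to a counting circuit suffices for each prime. □

**Corollary 6.3.** *For every $\delta\in[0,1]$, we have $\beta(k)\le2^{k^{\delta+o(1)}}$ if and only if $T_\#(m)\le2^{m^{\delta+o(1)}}$. In particular, the answer to the Main Question is negative if and only if #SH holds. If $T_\#(m)\ge2^{m^{1-o(1)}}$ as $m\to\infty$, then*

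$$2^{k^{1-o(1)}}\le\beta(k)\le2^{O(k)}.$$

*Proof.* Polylogarithmic factors in the arguments of Theorem 6.2 are absorbed by the $o(1)$ terms. The last upper bound follows by summing over all assignments of the $O(k)$-vertex graph used in its proof. □

A standard interpolation argument extends the lower bound to almost constant potentials.

**Corollary 6.4.** *Let $G$, $k$ and $m$ be as in Lemma 6.1. Suppose a circuit of size $T$ performs exact inference on $G$ whenever all entries are positive and any two have ratio at most $1+1/k$. Then $T_\#(m)\le(kT)^{O(1)}$.*

*Proof.* Put $N=|G|$. The circuit must read every table, so $T=\Omega(N)$. If $N>2^k$, the claim follows from $T_\#(m)\le2^{O(k)}$.

Otherwise, let $M$ be $kN$ times a fixed $O(k^5)$-bit upper bound on the entries of $\psi^\varphi$. For $z=0,\dots,N$, replace each entry $a$ of $\psi^\varphi$ by $M+za$. The new entries satisfy the ratio condition and have at most $k^6$ bits. The partition function is a polynomial in $z$ of degree at most $N$, whose coefficient of $z^N$ is $Z(\psi^\varphi)$. Interpolation recovers this coefficient, and hence $\#\varphi$. □

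### 6.2 APPROXIMATE INFERENCE

**Theorem 6.5.** *There is a constant $c$ with the following property for large $k$. Let $G$ have treewidth $k$. Suppose a randomized circuit of size $T$ does one of the following with probability at least $2/3$, for all potentials on $G$ with $k^6$-bit integer entries and $Z\ne0$:*

*(a) It approximates $Z$ within a factor of $2^k$.*

*(b) It approximates the marginal probability of a requested variable within additive error $1/3$.*

*Then $T_{\rm SAT}(\lfloor k/\log^ck\rfloor)\le k^cT$. Hence, under SH, no sequence $\{G_k\}$ with $\mathrm{tw}(G_k)=k$ admits either kind of approximation with circuits of size $2^{O(k^{1-\varepsilon})}$ for any $\varepsilon>0$.*

*Proof.* (a) Use the potentials of Lemma 6.1. Their partition function is positive, since the penalties are soft and the pins are consistent. A correct estimate is at least $2^{e-k}$ if $\varphi$ is satisfiable, and at most $2^{e-2k}$ otherwise.

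(b) Add an input $y$ and $O(m)$ gates to $U_m$, so that it accepts when either $y=1$ and $\varphi(x)=1$, or $y=0$ and $x=0$. Repeat the construction of Lemma 6.1, and give the value $y=1$ an extra factor of $8$ at the vertex of $G$ that carries the table of $y$. After division by $2^e$, the total weights of $y=0$ and $y=1$ are $1$ and $8\,\#\varphi$, up to errors of at most $2^{3-3k}$. So the marginal probability of $y=1$ exceeds $0.8$ if $\varphi$ is satisfiable, and is less than $0.1$ otherwise. An estimate with error $1/3$ distinguishes these cases.

In both cases we obtain a randomized circuit for satisfiability. There are $2^{O(m\log m)}$ formulas. The majority of $O(m\log m)$ independent runs is therefore correct on all of them for some fixed choice of the random bits. □

## 7 CONCLUSION

With binary variables and pairwise potentials, every graph of treewidth $k$ is as hard for inference as counting the solutions of a formula of size $k/\mathrm{polylog}\,k$. This determines the power of $k$ in the exponent of the best-case complexity, under a hypothesis that is also necessary. Grid minors enter only at polylogarithmic scale, so the exponent in the grid-minor theorem affects only the polylogarithmic loss.

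We have not determined that loss, and the constant $c$ given by our proof is large. It remains open whether Theorem 5.5 holds for all graphs $H$ of size $\Omega(k/\log k)$, which would parallel Marx's bound for large cardinalities. Our results are also non-uniform, as the definition of $\beta(k)$ allows the algorithm to depend arbitrarily on the graph. Finally, Theorem 6.5 uses potentials with a large dynamic range. It would be interesting to know which graphs remain hard for approximate inference when that range is bounded.

## References

Amarilli, A., Bourhis, P., and Senellart, P. (2016). Tractable lineages on treelike instances: limits and extensions. *PODS*.

Amarilli, A., and Monet, M. (2022). Weighted counting of matchings in unbounded-treewidth graph families. arXiv:2205.00851.

Andrews, M. (2010). Approximation algorithms for the edge-disjoint paths problem via Räcke decompositions. *FOCS*.

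Chandrasekaran, V., Srebro, N., and Harsha, P. (2008). Complexity of inference in graphical models. *UAI*. arXiv:1206.3240.

Chekuri, C., and Chuzhoy, J. (2015). Degree-3 treewidth sparsifiers. *SODA*. arXiv:1410.1016.

Chekuri, C., and Chuzhoy, J. (2016). Polynomial bounds for the grid-minor theorem. *J. ACM* 63.

Chekuri, C., and Ene, A. (2013). Poly-logarithmic approximation for maximum node disjoint paths with constant congestion. *SODA*.

Chen, J., Kleinberg, R., Lovász, L., Rajaraman, R., Sundaram, R., and Vetta, A. (2007). (Almost) tight bounds and existence theorems for single-commodity confluent flows. *J. ACM* 54.

Chuzhoy, J. (2012). Routing in undirected graphs with constant congestion. *STOC*.

Chuzhoy, J., and Nimavat, R. (2019). Large minors in expanders. arXiv:1901.09349.

Chuzhoy, J., and Tan, Z. (2021). Towards tight(er) bounds for the excluded grid theorem. *J. Combin. Theory Ser. B* 146.

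Cooper, G. (1990). The computational complexity of probabilistic inference using Bayesian belief networks. *Artificial Intelligence* 42.

Faenza, Y., Muñoz, G., and Pokutta, S. (2018). New limits of treewidth-based tractability in optimization. arXiv:1807.02551.

Hajiaghayi, M. (2026). A polynomial-time sixth-power excluded grid theorem. arXiv:2611.16755.

Karger, D., and Stein, C. (1996). A new approach to the minimum cut problem. *J. ACM* 43.

Khandekar, R., Rao, S., and Vazirani, U. (2009). Graph partitioning using single commodity flows. *J. ACM* 56.

Kleinberg, J., and Rubinfeld, R. (1996). Short paths in expander graphs. *FOCS*.

Kwisthout, J., Bodlaender, H., and van der Gaag, L. (2010). The necessity of bounded treewidth for efficient inference in Bayesian networks. *ECAI*.

Marx, D. (2010). Can you beat treewidth? *Theory of Computing* 6.

Marx, D., Seymour, P., and Wollan, P. (2017). Rooted grid minors. *J. Combin. Theory Ser. B* 122.

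McColl, W. (1981). Planar crossovers. *IEEE Trans. Computers* 30.

MIT Hardness Group, Brunner, J., Demaine, E., Frei, F., Gomez, T., Hecher, M., Li, J., and Lynch, J. (2026). ETH is dead, long live SH. arXiv:2611.02650.

OpenAI (2026). The Exponential Time Hypothesis is false. Preprint, github.com/openai/math.

Rao, S., and Zhou, S. (2010). Edge disjoint paths in moderately connected graphs. *SIAM J. Comput.* 39.

Reed, B. (1997). Tree width and tangles: a new connectivity measure and some applications. *Surveys in Combinatorics*.

Robertson, N., Seymour, P., and Thomas, R. (1994). Quickly excluding a planar graph. *J. Combin. Theory Ser. B* 62.

Sinclair, A., and Jerrum, M. (1989). Approximate counting, uniform generation and rapidly mixing Markov chains. *Information and Computation* 82.

Stearns, R., and Hunt, H. (1990). Power indices and easier hard problems. *Mathematical Systems Theory* 23.

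Valiant, L. (1976). Universal circuits. *STOC*.
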